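# Existence and nonlinear orbital stability of moving shock profiles for the Lax–Wendroff scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak moving shocks of a scalar conservation law, discretized by the Lax–Wendroff scheme or by any dissipative second order scheme with nonzero dispersion. We prove that every such shock has a discrete profile, whether its speed in mesh units is rational or not, and that this profile is spectrally, linearly and nonlinearly stable. No spectral assumption is made, and perturbations may have nonzero mass. For a shock of strength $\varepsilon$, the profile is a slowly modulated train of about $\varepsilon^{-1/2}$ cnoidal waves, and dissipation is weaker than dispersion by a factor $\varepsilon^{1/2}$. The main step is a resolvent estimate in this singular limit. It rests on a flux identity inherited from the Korteweg–de Vries equation, whose dissipative term is shown to be positive on average along every bounded wave.

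## Notation

The letters $C,c$ denote positive constants. In Sections 3 and 4 they are independent of the shock and of the small parameter $\delta$. A quantity is $O(\delta^\infty)$ if it is $O(\delta^N)$ for every $N$. The spaces $L^2_\gamma$ and $\ell^2_\gamma$ have norms $\|(1+|x|)^\gamma w\|_{L^2}$ and $\|(1+|j|)^\gamma w_j\|_{\ell^2}$. We fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$.

## 1. Introduction

A second order scheme leaves a train of oscillations next to a shock. Coulombel and Faye [CF] asked whether this dispersion can destroy stability. Extending the work of Smyrlis [Sm], they showed that it does not for *stationary* shocks of the Lax–Wendroff scheme with a convex flux. Their analysis starts from a piecewise constant profile, for which the eigenvalue problem reduces to an explicit $2\times2$ determinant. A moving shock has no such profile. This article treats weak moving shocks.

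Existence and stability of discrete profiles are known for monotone scalar schemes [J]. For weak shocks, there is a theory for first order schemes [MR, LX, LY] and for other odd orders [M1, M2]; see the survey [Se]. Coeuret [Co1, Co2] derived linear and nonlinear stability from spectral stability for stationary profiles of odd order schemes. In all these cases, dissipation is present in the leading truncation error.

For moving Lax–Wendroff shocks, Yu [Y] constructed profiles of small strength, and Smyrlis and Yu [SY] obtained existence and weighted stability when the *speed* is small. The preprint [EY] concerns convergence to piecewise smooth solutions. I know [Y] and [EY] only through citations, and I claim no novelty for the existence of weak Lax–Wendroff profiles as such. The new result is their stability at an arbitrary nonzero speed, for the whole class of second order schemes.

The difficulty is visible on the modified equation. After rescaling, it reads
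$$
V_t+VV_x+V_{xxx}+\delta V_{xxxx}=O(\delta^2),\qquad \delta\asymp\sqrt\varepsilon .
$$
The limiting equation has no front. For $\delta>0$, the front starts with a solitary wave and passes through the whole family of cnoidal waves over a distance of order $1/\delta$. Such fronts were described formally for the KdV–Burgers equation in [GP, AKN]. For that equation, stability of oscillatory fronts is proved in [BBHY, CEKS, CES] on bounded ranges of the ratio of dispersion to dissipation. Here the ratio tends to infinity.

Several ideas are borrowed. We use primitives of perturbations [Go] and exponential weights [Sa]. Higher conserved quantities of KdV were used as Lyapunov functionals for cnoidal waves in [DK], and the explicit Floquet solutions of Appendix A are the squared eigenfunctions of [BD]. Resolvent estimates by contradiction with defect measures come from semiclassical analysis [Bu]. The ingredients specific to this problem are the identity (4.7) and the positivity of its dissipative term, Proposition 4.3.

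Section 2 states the results. Section 3 constructs an approximate profile. Section 4 proves the resolvent estimate and deduces the existence of an exact profile. Sections 5 and 6 treat linear and nonlinear stability. The computations on cnoidal waves are in Appendix A.

## 2. Second order schemes. Notation and main results

### 2.1 The schemes and their shock profiles

We approximate $\partial_tu+\partial_xf(u)=0$, with $f$ smooth and $\nu=\Delta t/\Delta x$ fixed, by
$$
u_j^{n+1}=u_j^n-\mathbf F(u^n)_j+\mathbf F(u^n)_{j-1},\qquad \mathbf F(u)_j=\mathscr F(u_{j-l},\dots,u_{j+l}).\tag{2.1}
$$
The numerical flux $\mathscr F$ is smooth and $\mathscr F(u,\dots,u)=\nu f(u)$. Let $\mathcal A(u,\theta)$ be the factor by which the linearization at the constant state $u$ multiplies $(e^{ij\theta})_j$.

**Assumption 1.** The state $u_*$ satisfies $f''(u_*)\ne0$. For all $u$ near $u_*$,
$$
\mathcal A(u,\theta)=\exp\big(-i\nu f'(u)\theta+ic_3(u)\theta^3-c_4(u)\theta^4+O(\theta^5)\big).
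$$
Moreover $c_3(u_*)\neq0$, $c_4(u_*)>0$, and $|\mathcal A(u_*,\theta)|<1$ for $0<|\theta|\le\pi$.

For the Lax–Wendroff scheme and its Richtmyer and MacCormack variants, $c_3=\alpha(1-\alpha^2)/6$ and $c_4=\alpha^2(1-\alpha^2)/8$, where $\alpha=\nu f'(u)$. The conditions on $\mathcal A$ then amount to $0<\nu|f'(u_*)|<1$.

Consider a shock $(u_\ell,u_r)$ close to $u_*$, with $f'(u_r)<f'(u_\ell)$. Its speed in mesh units is
$$\eta=\nu\,\frac{f(u_\ell)-f(u_r)}{u_\ell-u_r}.$$
The symmetries $u\mapsto-u$ and $j\mapsto-j$ allow us to assume $f''>0$ and $c_3>0$. Put
$$
u_m=\frac{u_\ell+u_r}2,\quad \varepsilon=\frac{u_\ell-u_r}2,\quad h=\Big(\frac{\nu f''(u_m)\,\varepsilon}{c_3}\Big)^{1/2},\quad \delta=\frac{c_4h}{c_3},
$$
where $c_3,c_4$ are evaluated at $u_m$.

A *profile* is a function $\varphi$ with limits $u_\ell$ at $-\infty$ and $u_r$ at $+\infty$, such that $u_j^n=\varphi(h(j-n\eta-\xi))$ solves (2.1) for every $\xi\in\mathbb R$.

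Let $(S^aw)(x)=w(x+ah)$ and $\nabla=1-S^{-1}$, and let $\mathbf F$ act on functions with step $h$. Define
$$
\Psi(\Phi)=S^\eta\big(\Phi-\mathbf F(\nabla\Phi)\big)-c_0,\qquad c_0=\eta u_\ell-\nu f(u_\ell).
$$
If $\Psi(\Phi)=\Phi$ and $\varphi=\nabla\Phi$ has the right limits, then $\varphi$ is a profile. Primitives of perturbations of $\varphi$ evolve at the linear level under
$$
\mathbb Lw=S^\eta\big(w-d\mathbf F(\varphi)\nabla w\big).
$$
We denote by $\|\cdot\|_*$ the norm of $L^2_*=L^2(\varpi_*dx)$, where
$$
\varpi_*(x)=e^{\delta x}+e^{-\delta x/2},
$$
and by $H^j_*$ the associated Sobolev spaces.

### 2.2 Main results

Under Assumption 1, there exists $\varepsilon_0>0$ such that the following four theorems hold for every shock as above with $|u_\ell-u_*|+|u_r-u_*|<\varepsilon_0$.

**Theorem 2.1 (Existence).** There is a profile $\varphi\in C^1(\mathbb R)$. It converges exponentially to its end states, and $\varphi'$ decays exponentially. Moreover, $\varphi=u_m+\varepsilon V+O(\varepsilon^{3/2})$ uniformly, with $V$ as in Lemma 3.2. In particular,
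$$\max\varphi=u_\ell+\tfrac12(u_\ell-u_r)+O(\varepsilon^{3/2}).$$

**Theorem 2.2 (Spectral stability).** For every $Z\in\mathbb C$ with $|Z|\ge1$, the operator $Z-\mathbb L$ is invertible on $L^2_*$, and its inverse has norm at most $2\delta^{-26}$.

**Theorem 2.3 (Linear stability).** For $0\le\gamma_1\le\gamma_2$, there is a constant $C$, depending on the shock, such that
$$
\|\mathbb L^nw\|_{L^2_{\gamma_1}}\le C(1+n)^{-(\gamma_2-\gamma_1)}\|w\|_{L^2_{\gamma_2}}\qquad(n\geq0).
$$

**Theorem 2.4 (Nonlinear orbital stability).** Let $\gamma>1$ and $0\le\beta\le\gamma$. There are $C,\varepsilon_1>0$, depending on the shock, with the following property. Let $\xi_0\in[0,1]$ and $\|\psi\|_{\ell^2_{\gamma+1}}\le\varepsilon_1$, and put
$$
\xi_\infty=\xi_0+\frac1{u_\ell-u_r}\sum_j\psi_j .
$$
Then the solution of (2.1) with $u_j^0=\varphi(h(j-\xi_0))+\psi_j$ satisfies, for all $n\ge0$,
$$
\Big(\sum_j(1+|j-n\eta|)^{2\beta}\,\big|u_j^n-\varphi(h(j-n\eta-\xi_\infty))\big|^2\Big)^{1/2}\le\frac{C\,\|\psi\|_{\ell^2_{\gamma+1}}}{(1+n)^{\gamma-\beta}} .
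$$

The threshold $\varepsilon_0$ does not depend on the arithmetic nature of $\eta$. For the Lax–Wendroff scheme it may degenerate as $u_*$ approaches a sonic state. Strong moving shocks and systems are not treated here.

## 3. The approximate profile

### 3.1 The modified equation

We regard $\varepsilon,h,\eta$ as smooth functions of $(u_m,\delta)$, and write $q=q(V)=(1-V^2)/2$.

**Lemma 3.1.** If $h\Phi'=u_m+\varepsilon V$, the Taylor expansion in $\delta$ of $\Psi(\Phi)-\Phi$ is
$$
-c_3\varepsilon h^2\Big(V''-q+\delta V'''+\sum_{j\ge2}\delta^j\mathcal E_j\Big).\tag{3.1}
$$
Each $\mathcal E_j$ is a polynomial in $V,\dots,V^{(j+2)}$ that vanishes for $V\equiv\pm1$.

*Proof.* Put $u=u_m+\varepsilon V$ and $D=h\partial_x$. Taylor's formula gives
$$\Psi(\Phi)-\Phi=E(u)+A_1(u)Du+A_2(u)D^2u+A_3(u)D^3u+\cdots.$$
The omitted terms have two differentiated factors or at least four derivatives, so they are $O(h^6)$. The first term is
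$$E(u)=\eta u-\nu f(u)-c_0=c_3\varepsilon h^2q\,(1+O(\varepsilon)).$$
Linearizing at a constant $u$ gives
$$
E'D+A_1D^2+A_2D^3+A_3D^4+\dots=\exp\big((\eta-\nu f'(u))D-c_3(u)D^3-c_4(u)D^4+\cdots\big)-1 .
$$
Since $\eta-\nu f'(u)=O(\varepsilon)$, we get $A_1=O(\varepsilon^2)$, $A_2=-c_3+O(\varepsilon)$ and $A_3=-c_4+O(\varepsilon)$. A term with $i$ derivatives carries at least the factor $\varepsilon h^i$, which bounds the order of $\mathcal E_j$. Finally, $V\equiv\pm1$ are exact solutions. ∎

Write $p=V'$ and $P=(V,p)$. Substituting $V''=\sum\delta^j\Gamma_j(P)$ in (3.1), and requiring all coefficients to vanish, determines polynomials $\Gamma_j$ recursively. They vanish at $(\pm1,0)$, and the first two are $\Gamma_0=q$ and $\Gamma_1=Vp$. Borel's lemma gives a smooth function $\Gamma$ with this expansion, also vanishing at $(\pm1,0)$. We consider
$$
V''=\Gamma(P,\delta)=q+\delta Vp+O(\delta^2d),\tag{3.2}
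$$
where $d$ is the distance from $P$ to $\{(\pm1,0)\}$.

For $\delta=0$, this equation conserves
$$
\sigma=\tfrac32p^2+\tfrac12(V-1)^2(V+2).
$$
The compact set $\mathcal K=\{\sigma\le2,\ V\ge-1\}$ consists of the *center* $(1,0)$, the periodic orbits $0<\sigma<2$, the *saddle* $(-1,0)$, and the homoclinic orbit $V=3\,\mathrm{sech}^2(x/2)-1$.

### 3.2 The oscillating front

**Lemma 3.2.** For small $\delta$, equation (3.2) has a solution with $V(\mp\infty)=\pm1$ and the following properties.

1. Everywhere, $V>-1$, $\sigma\le2+C\delta$ and $|p|\le C(1+V)$. Also $\max V=2+O(\delta)$.
2. For $x\le0$, we have $1+V\ge c\sqrt\delta$ and $|V-1|+|p|\le Ce^{\delta x/3}$.
3. For $0\le x\le y$, we have $1+V(y)\le Ce^{-c(y-x)}(1+V(x))$.

*Proof.* We work in $\{\sigma\le3,\ V\ge-1\}$. Along (3.2),
$$
\sigma'=3\delta Vp^2+O(\delta^2d^2),\qquad (pq)'=q^2-Vp^2+O(\delta d^2).\tag{3.3}
$$
Let $I(P)$ be the average of $\sigma+3\delta pq$ over the trajectory of length one issued from $P$. On this trajectory $\int q^2\ge c\,d(P)^2$. This follows by linearization near the equilibria and by compactness elsewhere. Thus
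$$
I'\ge c\delta d^2,\qquad |I-\sigma|\le C\delta d^2 .
$$

Take the branch of the stable manifold of the saddle that lies in $V>-1$ near the saddle. On it $I<2$, whereas $I\ge2$ on the line $V=-1$. It therefore remains in $\{V>-1,\ \sigma\le2+C\delta\}$ and tends to the center as $x\to-\infty$. The identity
$$2-\sigma=\tfrac12(1+V)^2(2-V)-\tfrac32p^2$$
gives $|p|\le C(1+V)$ and $1+V\ge c\sqrt{2-I}$.

Place the origin at the last maximum of $V$. Smooth dependence of the stable manifold on $\delta$ gives $V(0)=2+O(\delta)$ and property 3. Since $2-I(P(0))\ge c\delta$, the lower bound in property 2 follows.

Near the saddle, $(1+V)''\ge(1+V)/2$. Hence, going backwards, the orbit leaves a fixed neighborhood of the saddle within a time $C(1+|\log(2-I)|)$. As long as $I$ exceeds a fixed small number, each such interval increases $2-I$ by at least $c\delta$. The orbit therefore reaches a fixed small neighborhood of the center in a time at most
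$$C\sum_{n\le C/\delta}\big(1+|\log(cn\delta)|\big)\le C/\delta.$$
In that neighborhood, (3.3) gives $(\sigma+\frac32\delta pq)'\ge\frac23\delta(\sigma+\frac32\delta pq)$. This completes property 2. ∎

From now on $V$ is this solution, and $\Phi_{\rm app}=h^{-1}\int_0^x(u_m+\varepsilon V)$. The residual $\Psi(\Phi_{\rm app})-\Phi_{\rm app}$ is a smooth function of $(P(x),\delta)$. It is flat at $\delta=0$ and vanishes at both equilibria. It is therefore $O(\delta^\infty d)$ with all its derivatives, and
$$
\|\Psi(\Phi_{\rm app})-\Phi_{\rm app}\|_{H^2_*}=O(\delta^\infty).\tag{3.4}
$$

### 3.3 Reduction to a third order operator

Let $L=d\Psi(\Phi_{\rm app})$. Linearizing (3.1) gives
$$
L=1+c_3h^3\mathcal L+O(\delta^{64}),\qquad -\mathcal L=\partial^3+V\partial+\delta\partial^4+\sum_{j=2}^{60}\delta^j\mathcal B_j.\tag{3.5}
$$
The remainder is measured from $H_*^{i+64}$ to $H^i_*$, for each $i$. The operator $\mathcal B_j$ has order at most $j+3$ and no term of order zero. Its coefficients are polynomials in $V$ and its derivatives. Differentiating the formal profile equation shows that $\mathcal LV=O(\delta^{61}d)$, with all derivatives.

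Give $\partial$ the degree $1$ and a spectral parameter $\lambda$ the degree $3$. Euclidean division on the right by $\partial^3+V\partial+\lambda$, performed order by order in $\delta$, produces $\mathcal M=1-\delta\partial+\sum_{j=2}^{60}\delta^j\mathcal M_j$, with $\deg\mathcal M_j\le j$, such that
$$
\mathcal M(\lambda-\mathcal L)=T+\sum_{j=61}^{120}\delta^j\mathcal N_j,\tag{3.6}
$$
$$
T=\partial^3+V\partial+\lambda-\delta(V\partial^2+p\partial+\lambda\partial)+\sum_{j=2}^{60}\delta^jT_j .\tag{3.7}
$$
Here $T_j$ and $\mathcal N_j$ have degree at most $j+3$, and $T_j$ has order at most two in $\partial$.

Let $T^0$ be the value of $T$ at $\lambda=0$. Since $\mathcal L1=0$, it has the form $T^0=\partial^3+a_2\partial^2+a_1\partial$, and
$$
a_2=-\delta V+O(\delta^2),\qquad |T^0V|\le C\delta^{61}(1+V).\tag{3.8}
$$

## 4. Spectral stability

The main estimate is the following.

**Proposition 4.1.** Let $\delta$ be small, $|\lambda|\le\delta^{-2}$ and $\operatorname{Re}\lambda\ge-\frac12c_3h^3|\lambda|^2$. Then $\|w_0\|_*\le\delta^{-20}\|Tw_0\|_*$ for every $w_0\in H^3_*$.

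We argue by contradiction. In Sections 4.1–4.3, $(\delta,\lambda,w_0)$ runs through a sequence with $\delta\to0$, for which $r=Tw_0$ satisfies $\|r\|_*<\delta^{20}\|w_0\|_*$. We pass to subsequences freely.

### 4.1 Two flux identities

Put $k=\max(1,|\lambda|^{1/3})$, so that $\delta k\to0$. Define
$$
w=w_0-\delta w_0',\qquad v=w_0',\qquad u=w_0''-\delta Vw_0',\qquad Y=(w,\ v/k,\ u/k^2).
$$
By (3.7), we can write $(T-T^0)w_0=\lambda b$, where $b=w+O(\delta^2k^2)|Y|$ is polynomial in $\lambda$. The function $\kappa=p/(1+V)$ is bounded. We introduce one more unknown:
$$
z=\mathcal J(\kappa b),\qquad \hat z=\frac z{1+V},\qquad 
\mathcal J\psi(x)=\int_x^\infty e^{\int_x^ya_2}\,(1+V(y))\,\psi(y)\,dy .
$$
The exponential is at most $Ce^{-0.9\delta(y-x)}$ for $x\le y\le0$, and at most $Ce^{2\delta(y-x)}$ for $0\le x\le y$. Lemma 3.2 and the Young and Cauchy–Schwarz inequalities give
$$
\|\mathcal J\psi\|_*\le\frac C\delta\|\psi\|_*,\qquad \Big\|\frac{\mathcal J\psi}{1+V}\Big\|_{L^2_*(\mathbb R_+)}\le C\|\psi\|_{L^2_*(\mathbb R_+)},\tag{4.1}
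$$
$$
|z(x)|\le C\delta^{-1/2}e^{7\delta x/12}\|b\|_*\qquad(x\le0).\tag{4.2}
$$

The function $\lambda z$ approximates a Wronskian. Indeed, define $e$ by $(1+V)e=pw_0''-V''w_0'-\lambda z$. Then
$$((1+V)e)'=-a_2(1+V)e+pr-(T^0V)v.$$
Since $e\in L^2(\mathbb R_+)$, this equation is solved by means of $\mathcal J$. By (3.8), (4.1) and Lemma 3.2,
$$
\|r\|_*+\|e\|_*\le C\delta^{18}\|Y\|_*.\tag{4.3}
$$
Equations (3.2) and (3.7) now give
$$
\begin{aligned}
w'&=v-\delta u+O(\delta^2k)|Y|,\qquad v'=u+\delta Vv,\\
u'&=-Vv-\lambda w+O(\delta^2k^5)|Y|+r,\\
z'&=-pw+\delta Vz+(1+V)\,O(\delta^2)(|\hat z|+k^2|Y|),
\end{aligned}\tag{4.4}
$$
together with the constraint
$$
\kappa u-\tfrac12(1-V)v=\lambda\hat z+O(\delta^2k)|Y|+e.\tag{4.5}
$$

Consider the Hermitian forms
$$
\begin{aligned}
F&=(V+\tfrac12)|w|^2+3\operatorname{Re}(u\bar w)-\tfrac32|v|^2+\operatorname{Re}(z\bar w)+2\operatorname{Re}(\hat z\bar u),\\
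G&=3|u|^2+(5V+1)\operatorname{Re}(u\bar w)+\operatorname{Re}(z\bar u)+\tfrac32V|v|^2+V(V+\tfrac12)|w|^2,\\
Q&=|w|^2+2|w+\hat z|^2 .
\end{aligned}\tag{4.6}
$$
They satisfy
$$
\boxed{F'=\delta VF-\delta G-(\operatorname{Re}\lambda)\,Q+\mathcal R,}\tag{4.7}
$$
where
$$|\mathcal R|\le C(\delta^2k^5|Y|+|r|+|e|)(|Y|+|\hat z|).$$

To check this, first discard $\delta$ and the errors in (4.4)–(4.5). The first four terms of $F$ then have derivative
$$
(1-V)\operatorname{Re}(w\bar v)+\operatorname{Re}(z\bar v)-3\operatorname{Re}\lambda\,|w|^2.
$$
By $\hat z'=-\kappa(\hat z+w)$ and (4.5), the last term has derivative
$$
-(1-V)\operatorname{Re}(w\bar v)-\operatorname{Re}(z\bar v)-\operatorname{Re}\lambda\,\big(2|\hat z|^2+4\operatorname{Re}(\hat z\bar w)\big).
$$
The sum is $-(\operatorname{Re}\lambda)Q$. The terms of order $\delta$ in (4.4) contribute $\delta$ times
$$
-(2V+1)\operatorname{Re}(u\bar w)-3|u|^2-\operatorname{Re}(z\bar u)-3V|v|^2+V\operatorname{Re}(z\bar w)+2V\operatorname{Re}(\hat z\bar u),
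$$
which equals $VF-G$. The errors give $\mathcal R$.

For small $\lambda$ we need a second form:
$$
H=|z+u+Vw|^2+8|u|^2+4V\operatorname{Re}(u\bar w)+2|w|^2-6p\operatorname{Re}(v\bar w)+6V|v|^2-18\operatorname{Re}(\lambda v\bar w).
$$
With $\delta$ and the errors discarded, we have $(z+u+Vw)'=-\lambda w$ and $pu-qv=\lambda z$. Differentiation then gives
$$
H'=-\operatorname{Re}\lambda\,\big(4\operatorname{Re}(z\bar w)+36\operatorname{Re}(u\bar w)+6V|w|^2+18|v|^2\big).
$$
Hence, for bounded $\lambda$,
$$
H'=\delta G_H+O(|\operatorname{Re}\lambda|+\delta^2)(|Y|^2+|z|^2)+O(|r|+|e|)(|Y|+|z|).\tag{4.8}
$$
Here $G_H$ is the derivative of $H$ along the vector field $\dot p=Vp$, $\dot w=-u$, $\dot v=Vv$, $\dot z=Vz$, $\dot V=\dot u=0$.

We shall integrate these identities against weights $\varpi$ such that
$$c\varpi_*\le\varpi\le C\delta^{-9}\varpi_*,\qquad |\varpi'|\le C\delta\varpi.$$
Write $\|\cdot\|$ for the norm of $L^2(\varpi\,dx)$. By (4.3), $\|r\|+\|e\|\le C\delta^{13}\|Y\|$.

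For bounded $\lambda$, integration of $(\varpi v\bar w)'$ and $(\varpi u\bar v)'$ also gives
$$
\|v\|+\|u\|\le C\|w\|+o(\|Y\|).\tag{4.9}
$$

### 4.2 Invariant measures

Fix $\omega\in\mathbb R$. The *limit system* over $\mathcal K$ is
$$
V'=p,\quad p'=q,\quad w'=v,\quad v'=u,\quad u'=-Vv-i\omega w,\quad z'=-pw,\quad pu-qv=i\omega z.\tag{4.10}
$$
If $\omega=0$, its unknown is $\mathbf Y=(w,v,u,z)$.

If $\omega\ne0$, its unknown is $\mathbf Y=(w,v,u)$, and $z$ is given by the last equation. In that case $2\operatorname{Re}(\hat z\bar u)=(1-V)\operatorname{Im}(u\bar v)/\omega$, so $F$ extends continuously to $\mathcal K$.

Call a nonzero solution *elementary* if it is one of the following:

- a Floquet solution on a periodic orbit, with multiplier of modulus one;
- a plane wave $e^{i\mathsf kx}\mathbf Y_0$, with $\mathsf k\in\mathbb R$, at an equilibrium;
- an $L^2$ solution on the homoclinic orbit.

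For a Hermitian form $K$, let $\langle K\rangle$ be, respectively, its mean over a period, its value, or its integral over $\mathbb R$.

Let $\mathbb A$ be a compact set of parameters. Consider a finite measure $\mu$ on $\mathcal K\times\mathbb A$ with values in nonnegative Hermitian matrices. It pairs naturally with continuous Hermitian forms in $\mathbf Y$. We call $\mu$ *invariant* if $\langle\dot K,\mu\rangle=0$ for every smooth form $K$, where the dot is the derivative along (4.10) with the parameter frozen. If $\omega=0$, we also require $\langle|pu-qv|^2,\mu\rangle=0$.

**Lemma 4.2.** Disintegrate an invariant measure with respect to $\sigma$ and the parameter. Almost every slice is a finite sum of functionals $K\mapsto\langle K\rangle$ associated with elementary solutions.

*Proof.* Test forms can be multiplied by functions of $\sigma$ and of the parameter, so almost every slice is invariant. Write the linear part of (4.10) as $\mathbf Y'=A\mathbf Y$. On a nonconstant orbit, invariance means that the slice is $\Sigma(x)\,dx$, with $\Sigma'=A\Sigma+\Sigma A^*$. Thus $\Sigma=\sum\mathbf Y_j\mathbf Y_j^*$ for some solutions $\mathbf Y_j$.

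On a periodic orbit, the monodromy matrix $M$ satisfies $M\Sigma(0)M^*=\Sigma(0)$. It is therefore unitary on the range of $\Sigma(0)$ for the scalar product defined by $\Sigma(0)^{-1}$. We choose an orthonormal eigenbasis for the $\mathbf Y_j(0)$. The same argument applies to $e^{xA}$ at an equilibrium.

On the homoclinic orbit, finiteness of the measure gives $\mathbf Y_j\in L^2$. This part is then invariant by itself, and so is the remaining part at the saddle. When $\omega=0$, the constraint passes to each $\mathbf Y_j$ by positivity. ∎

The next proposition is proved in Appendix A.

**Proposition 4.3.**

(a) Let $\omega\ne0$. Every elementary solution satisfies $\langle G-VF\rangle>0$. In addition, $\langle G-\frac12F\rangle>0$ at the center and $\langle F\rangle<0$ at the saddle.

(b) Let $\omega=0$. Every elementary solution satisfies $\langle G\rangle\ge0$. Equality holds only in the following two cases:

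- (E1) $w=v=u=0$ and $z$ is constant;
- (E2) $P$ is the center and $\mathbf Y$ is a multiple of $e^{\pm ix}(1,\pm i,-1,0)$.

Invariant measures arise from our sequence as follows. Suppose $\lambda\to i\omega$, and normalize $\|\mathbf Y\|=1$. Let $\mathbf a(x)\in\mathbb A$ satisfy $|\mathbf a'|\le C\delta$. Along a subsequence,
$$
\int K(P(x),\mathbf a(x))(\mathbf Y(x))\,\varpi\,dx\longrightarrow\langle K,\mu\rangle
$$
for all continuous forms $K$. By Lemma 3.2, $\mu$ is carried by $\mathcal K\times\mathbb A$ and has total trace one. Integrating $(\varpi K(\mathbf Y))'$ and using (4.4)–(4.5) shows that $\mu$ is invariant.

### 4.3 Proof of Proposition 4.1

**Case I: $|\lambda|\to\infty$.** Take $\varpi=\varpi_*$ and $\|Y\|=1$. By (4.5), $\|\hat z\|\le C$. The forms $F$ and $G-3|u|^2$ therefore have weighted integrals $O(k^2)$ in absolute value. Since $Q\ge0$ and $\operatorname{Re}\lambda\ge-C\delta^3k^6$, integration of $(\varpi F)'$ gives
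$$
3\delta\|u\|^2\le C(\delta k^2+\delta^2k^5+\delta^3k^6).
$$
Thus $\|u\|=o(k^2)$. Integration of $(\varpi v\bar w)'$ gives $\|v\|=o(k)$. Integration of $(\varpi u\bar w)'$ then gives $|\lambda|\|w\|^2=o(k^3)$. This contradicts $\|Y\|=1$.

**Case II: $\lambda\to\lambda_0\ne0$.** Again $\|\hat z\|\le C\|Y\|$. With the weight $\varpi_*$, (4.7) and (4.9) give $\operatorname{Re}\lambda\le C\delta$. Hence $\lambda_0=i\omega$ with $\omega\ne0$.

By Lemma 4.2, Proposition 4.3(a) and weak compactness, there is $\sigma_0>0$ such that $\langle G-(V-\frac12)F,\mu\rangle>0$ for every nonzero invariant measure carried by $\{\sigma\le\sigma_0\}$. Choose $X_1\geq1$, independent of $\delta$, such that $\sigma(P(x))\le\sigma_0$ for $\delta x\le-X_1$. Set
$$
m=\tfrac12\chi(\delta x+X_1)+\chi(\delta x-2)-1,\qquad \varpi=\exp\Big(-\delta\int_0^xm\Big).
$$
This weight is equivalent to $\varpi_*$. Let $\mu$ be the limit measure with parameter $m$. Since $Q\ge0$ and $\operatorname{Re}\lambda\ge-C\delta^3$, integration of $(\varpi F)'$ yields
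$$
\langle G-(V-m)F,\mu\rangle\le0 .
$$
But this form is positive on every nonzero slice:

- For $m=0$, this is Proposition 4.3(a).
- For $0<m\le\frac12$, the slice lies in $\{\sigma\le\sigma_0\}$, and the form is a convex combination of those for $m=0$ and $m=\frac12$.
- For $m<0$, the slice lies at the saddle, where $m\langle F\rangle>0$.

This is a contradiction.

**Case III: $\lambda\to0$.** The form $F$ is now singular at the saddle. We choose the weight so that $F$ cancels exactly there, and use $H$ to handle (E1) and (E2).

Choose $X_1\ge1$ such that $V\ge\frac12$ for $\delta x\le-X_1$. Set
$$
\chi_0=\chi(\delta x+18|\log\delta|),\qquad\chi_1=\chi(\delta x+X_1),\qquad\chi_2=\chi(\delta x-2).
$$
For a fixed small $\vartheta>0$, define
$$
y=\tfrac12\chi_0+\vartheta\chi_1(1-\chi_0),\qquad \tau=2(1-\chi_1)\chi_2,
$$
$$
\varpi=\exp\Big(-\delta\int_0^x(V-y)\Big),\qquad t=\exp\Big(\delta\int_{-\infty}^x\tau\Big).
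$$
By Lemma 3.2, $c\varpi_*\le\varpi\le C\min(\delta^{-9}\varpi_*,e^{\delta|x|})$ and $1\le t\le C$. Normalize $\|\mathbf Y\|=1$, where $\mathbf Y=(w,v,u,z)$.

Lemma 3.2 and (4.1) give $\|\hat z\|\le C\delta^{-1/2}$. Consequently $\int|\mathcal R|\varpi\le C\delta^{3/2}$. By (4.9), $\int Q\varpi\ge c$, with $c$ independent of $\vartheta$.

Integrate $(\varpi(F-\vartheta tH))'$. The terms containing $\operatorname{Re}\lambda$ are
$$\operatorname{Re}\lambda\int Q\varpi+O(\vartheta|\operatorname{Re}\lambda|).$$
For small $\vartheta$, this is nonnegative if $\operatorname{Re}\lambda\ge0$. It is $O(\delta^2)$ otherwise. Dividing by $\delta$, we obtain
$$
\int\Big[G-yF+\vartheta t\big(G_H+(\tau-V+y)H\big)\Big]\varpi\,dx\le o(1).\tag{4.11}
$$
Here $F$ occurs only where $V\ge\frac12$, so all forms in (4.11) are continuous.

Let $\mu^\vartheta$ be the limit measure with parameter $(\chi_0,\chi_1,\chi_2,t)$. It has the following properties:

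- where $\chi_1>0$, we have $V\ge\frac12$;
- where $\chi_0>0$, the point $P$ is the center and $z=0$;
- where $\chi_2<1$, the point $P$ is the saddle and $z=0$.

The statements about $P$ follow from Lemma 3.2. For those about $z$, (4.2) and (4.1) give
$$
\int_{\delta x\le-18|\log\delta|}|z|^2\varpi\le\frac C\delta\int_{\delta x\le-18|\log\delta|}e^{\delta x/6}dx\le C\delta,\qquad \int_{\delta x\ge1}|z|^2\varpi\le Ce^{-c/\delta}.
$$

Inequality (4.11) becomes $\langle G_0+\vartheta G_1,\mu^\vartheta\rangle\le C\vartheta^2$, where
$$
G_0=G-\tfrac12\chi_0F,\qquad G_1=-\chi_1(1-\chi_0)F+t\big(G_H+(\tau-V+\tfrac12\chi_0)H\big).
$$
We evaluate these forms on elementary solutions that have the three properties above.

Suppose $\chi_0>0$. The solution is a constant or is of type (E2), and $G_0$ equals $\frac32(1-\frac12\chi_0)|w|^2$ or $\frac32\chi_0|w|^2$, respectively. Both are positive.

Suppose $\chi_0=0$. Then $\langle G_0\rangle\ge0$, with equality only for (E1) and (E2).

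- For (E1), $F=0$, $H=|z|^2$ and $G_H=2V|z|^2$. Since $z\neq0$, we have $\chi_2=1$. Hence $G_1=t(V+2-2\chi_1)|z|^2>0$.
- For (E2) with $|w|=1$, we have $F=-3$ and $H=G_H=12$. Again $\chi_2=1$, so $G_1=3\chi_1+24t(1-\chi_1)>0$.

In particular $\langle G_0,\mu^\vartheta\rangle\ge0$. It follows that $\langle G_0,\mu^\vartheta\rangle\le C\vartheta$ and $\langle G_1,\mu^\vartheta\rangle\le C\vartheta$.

Let $\mu$ be a weak limit of $\mu^\vartheta$ as $\vartheta\to0$. It is invariant, has total trace one, and retains the three properties. It satisfies $\langle G_0,\mu\rangle=0$ and $\langle G_1,\mu\rangle\le0$. By Lemma 4.2 and the computation just made, the first relation implies $\langle G_1,\mu\rangle>0$. This contradiction proves Proposition 4.1. ∎

### 4.4 The resolvent of the difference operator

**Proposition 4.4.** For small $\delta$ and $|Z|\ge1$, the operator $Z-L$ is invertible on $L^2_*$, and $\|(Z-L)^{-1}\|\le\delta^{-26}$.

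*Proof.* Boundary points of the spectrum are approximate eigenvalues. It thus suffices to prove $\|w\|_*\le\delta^{-26}\|(Z-L)w\|_*$ for $|Z|\ge1$. We have
$$
\varpi_*^{1/2}L\varpi_*^{-1/2}=L_0+\delta^2\sum_ib_i(x)S^{\eta+i}.
$$
The sum is finite, the $b_i$ are uniformly bounded with all derivatives, and $L_0$ is the Fourier multiplier $e^{i\eta h\mathsf k}\mathcal A(u_m,h\mathsf k)$. The case $|Z|\ge2$ is therefore immediate.

Cut off the Fourier transform of each $b_i$ smoothly to $|\mathsf k|\le\delta^{-1/2}$. This changes the operator by $O(\delta^\infty)$ on each Sobolev space. Call the new operator $L_1$. If the estimate fails, there is $w$ with $\|w\|_{L^2}=1$ and $\|(Z-L_1)w\|_{L^2}\le2\delta^{26}$.

Let $\Pi_\rho$ be the projection on frequencies at distance at least $\rho$ from $(2\pi/h)\mathbb Z$. For $\rho\ge\delta^{-3/5}$, Assumption 1 gives $1-|\mathcal A|\ge c\delta^{8/5}$ on these frequencies. Hence
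$$
\|\Pi_{\rho+\delta^{-1/2}}w\|_{L^2}\le C\delta^{2/5}\|\Pi_\rho w\|_{L^2}+C\delta^{24}.
$$
Sixty iterations give $\|\Pi_{2\delta^{-3/5}}w\|_{L^2}\le C\delta^{24}$.

The rest of $w$ is an orthogonal sum of pieces $w_j$, with frequencies within $2\delta^{-3/5}$ of $2\pi j/h$. The functions $(Z-L_1)w_j$ also have disjoint frequency supports. Some nonzero $w_j$ therefore satisfies $\|(Z-L_1)w_j\|_{L^2}\le C\delta^{24}\|w_j\|_{L^2}$.

Now
$$L_1(e^{2\pi ijx/h}\,\cdot)=e^{2\pi ij\eta}e^{2\pi ijx/h}L_1.$$
After rotating $Z$, we may thus assume that the frequencies of the piece are centered at zero. This is why no arithmetic condition on $\eta$ is needed.

Let $w_0$ be this piece multiplied by $\varpi_*^{-1/2}$. For each $i$,
$$
\|w_0\|_{H^i_*}\le C_i\delta^{-3i/5}\|w_0\|_*,\qquad\|(Z-L)w_0\|_{H^i_*}\le C_i\delta^{24-3i/5}\|w_0\|_* .
$$
Write $Z=1+c_3h^3\lambda$. The condition $|Z|\ge1$ means $\operatorname{Re}\lambda\ge-\frac12c_3h^3|\lambda|^2$. By (3.5),
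$$\|(\lambda-\mathcal L)w_0\|_{H_*^i}\le C_i\delta^{21-3i/5}\|w_0\|_*.$$
In particular, $|\lambda|\le C\delta^{-9/5}$. Each unit of degree in (3.6) thus costs at most $C\delta^{-3/5}$, and we obtain $\|Tw_0\|_*\le C\delta^{21}\|w_0\|_*$. This contradicts Proposition 4.1. ∎

### 4.5 Proof of Theorems 2.1 and 2.2

Commutators of $L$ with derivatives are uniformly bounded. Hence $(1-L)^{-1}$ has norm at most $C\delta^{-78}$ on $H^2_*$.

The equation $\Psi(\Phi_{\rm app}+w)=\Phi_{\rm app}+w$ reads
$$
w=(1-L)^{-1}\big(\Psi(\Phi_{\rm app})-\Phi_{\rm app}+\mathcal Q(w)\big).
$$
Since $H^2_*$ is an algebra, $\mathcal Q$ has Lipschitz constant $O(\rho)$ on the ball of radius $\rho\le1$, and $\mathcal Q(0)=0$. By (3.4), the contraction principle gives a real solution with $\|w\|_{H^2_*}=O(\delta^\infty)$.

Set $\Phi=\Phi_{\rm app}+w$ and $\varphi=\nabla\Phi$. Theorem 2.1 follows from Lemma 3.2 and Sobolev embedding. Since $\mathbb L-L=O(\delta^\infty)$ on $L^2_*$, Proposition 4.4 gives Theorem 2.2. ∎

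## 5. Linear stability

The shock is now fixed, and constants may depend on it. By Theorem 2.2,
$$
\|\mathbb L^n\|_{L^2_*\to L^2_*}\le Ce^{-cn}.\tag{5.1}
$$

*Proof of Theorem 2.3.* Let $\mathbb L_\ell$ and $\mathbb L_r$ be the operators obtained by replacing $\varphi$ with $u_\ell$ and $u_r$. By Assumption 1, they are contractions on $L^2$. Put
$$K_n=\mathbf 1_{x<0}\mathbb L_\ell^n+\mathbf 1_{x\ge0}\mathbb L_r^n.$$
Our construction shows that $\varpi_*^{1/2}(\varphi-u_\ell)$ is bounded on $\mathbb R_-$ and that $\varpi_*^{1/2}(\varphi-u_r)$ is bounded on $\mathbb R_+$. Therefore $\mathbb LK_n-K_{n+1}$ is bounded from $L^2$ to $L^2_*$, uniformly in $n$. The identity
$$
\mathbb L^n=K_n+\sum_{m<n}\mathbb L^{n-1-m}(\mathbb LK_m-K_{m+1})
$$
and (5.1) show that $\mathbb L$ is power bounded on $L^2$.

By the Stein–Weiss theorem [SW], an operator with norms $M_0$ on $L^2$ and $M_1$ on $L^2(\varpi_*dx)$ has norm at most $M_0^{1-a}M_1^a$ on $L^2(\varpi_*^adx)$, for $0\le a\le1$. For dyadic $R\ge1$, let $\mathbf 1_R$ be the indicator of $\{R\le1+|x|<2R\}$. Taking $a=1/R$ gives, in the operator norm of $L^2$,
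$$
\|\mathbb L^n\mathbf 1_R\|\le Ce^{-cn/R},\qquad\|\mathbf 1_{R'}\mathbb L^n\mathbf 1_R\|\le Ce^{-c(n+R')/R}.
$$
If $\gamma_1=0<\gamma_2$, we sum the first bound against $R^{-\gamma_2}$. If $\gamma_1>0$, we use
$$
R'^{\gamma_1}R^{-\gamma_2}e^{-c(n+R')/R}\le C(1+n)^{-(\gamma_2-\gamma_1)}(R'/R)^{\gamma_1}e^{-cR'/R}
$$
and apply Schur's test. The case $\gamma_1=\gamma_2=0$ is power boundedness. ∎

The operator $\mathbb L^n$ sends functions on the grid $h(\mathbb Z-\xi)$ to functions on $h(\mathbb Z-\xi-n\eta)$. Its norm between weighted $L^2$ spaces is the essential supremum over $\xi$ of the corresponding grid norms. Its coefficients are continuous, so testing on finitely supported sequences shows that the same bound holds for *every* $\xi$. Thus Theorem 2.3 holds on each grid, with a uniform constant.

## 6. Nonlinear orbital stability

*Proof of Theorem 2.4.* The functions $\Phi-u_\ell x/h$ and $\Phi-u_rx/h$ have finite limits at $-\infty$ and $+\infty$, respectively. Telescoping gives
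$$
\sum_j\big[\varphi(h(j-\xi_\infty))-\varphi(h(j-\xi_0))\big]=(\xi_\infty-\xi_0)(u_\ell-u_r)=\sum_j\psi_j .
$$
The sequence $u_j^0-\varphi(h(j-\xi_\infty))$ therefore has zero sum. Its $\ell^2_{\gamma+1}$ norm is at most $C\|\psi\|_{\ell^2_{\gamma+1}}$, because $\varphi'$ decays exponentially. By Hardy's inequality, it equals $\nabla w^0$ with $\|w^0\|_\gamma\le C\|\psi\|_{\ell^2_{\gamma+1}}$. Here $\|\cdot\|_\gamma$ is the grid version of the $L^2_\gamma$ norm.

On the moving grid $h(\mathbb Z-\xi_\infty-n\eta)$, the solution is $\varphi+\nabla w^n$, where
$$
w^{n+1}=\mathbb Lw^n+\mathcal Q(w^n),\qquad\mathcal Q(w)=-S^\eta\big(\mathbf F(\varphi+\nabla w)-\mathbf F(\varphi)-d\mathbf F(\varphi)\nabla w\big).
$$
For $\|w\|_\gamma\le1$, Taylor's formula gives $\|\mathcal Q(w)\|_{\gamma+\beta}\le C\|w\|_\gamma\|w\|_\beta$. Duhamel's formula and Theorem 2.3 yield
$$
\|w^n\|_\beta\le\frac{C\|w^0\|_\gamma}{(1+n)^{\gamma-\beta}}+C\sum_{m<n}\frac{\|w^m\|_\gamma\|w^m\|_\beta}{(n-m)^\gamma}.
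$$
First take $\beta=\gamma$. Since $\gamma>1$, induction gives $\|w^n\|_\gamma\le2C\|w^0\|_\gamma$ for small data. For general $\beta$, use
$$
\sum_{m<n}(n-m)^{-\gamma}(1+m)^{-(\gamma-\beta)}\le C(1+n)^{-(\gamma-\beta)}.
$$
A second induction gives $\|w^n\|_\beta\le C(1+n)^{-(\gamma-\beta)}\|w^0\|_\gamma$. Applying $\nabla$ completes the proof. ∎

## Appendix A. Positivity along cnoidal waves

We prove Proposition 4.3. Throughout this appendix, $\lambda=i\omega$, and $V$ is an orbit of $V''=q$. Along (4.10), differentiation gives
$$
G=G^\flat+\big[\operatorname{Re}(z\bar v)+(5V+1)\operatorname{Re}(v\bar w)-2p|w|^2+3\operatorname{Re}(u\bar v)\big]',
$$
where
$$
G^\flat=(1+\tfrac12V)(|w|^2-|v|^2)+3\operatorname{Re}(\lambda w\bar v).
$$
Hence $\langle G\rangle=\langle G^\flat\rangle$ for every elementary solution.

### A.1 Averages over a period

Fix a periodic orbit, with period $\Xi$. Set
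$$s=\sigma-1\in(-1,1),\qquad R(\zeta)=4\zeta^3-3\zeta+s.$$
The roots of $R$ satisfy $-1<r_1<-\frac12<r_2<\frac12<r_3<1$. Since $3p^2=2R(-V/2)$, the function $-V/2$ ranges over $[r_1,r_2]$.

Let $N=\langle V\rangle$ and $\mathcal D=\langle q^2\rangle$. Averaging $p'$, $(Vp)'$ and $(pq)'$, and using $3p^2=2s+3V-V^3$, gives
$$
\langle V^2\rangle=1,\quad \langle V^3\rangle=N+2\langle p^2\rangle,\quad 5\langle p^2\rangle=2(s+N),\quad\langle Vp^2\rangle=\mathcal D=\tfrac27(1+sN).\tag{A.1}
$$
In particular, $|N|<1$ and $s+N>0$.

For real $\zeta\notin[r_1,r_2]$, put $g=V+2\zeta$. Then
$$\Big(\frac pg\Big)'=\frac{R'(\zeta)}{6g}-\frac g6-\frac{2R(\zeta)}{3g^2},$$
and so
$$
R'(\zeta)\langle g^{-1}\rangle-4R(\zeta)\langle g^{-2}\rangle=N+2\zeta.\tag{A.2}
$$
Take $\zeta=r_3$ and use $\langle g\rangle\langle g^{-1}\rangle\ge1$. This gives $N+2r_3\ge(12r_3^2-3)^{1/2}>4r_3-1/r_3$, that is,
$$
N>2r_3-1/r_3.\tag{A.3}
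$$

### A.2 The case $\omega=0$

On a nonconstant orbit, the constraint $pu=qv$ forces $w=\alpha+\gamma V$, with constants $\alpha,\gamma$. On a periodic orbit, (A.1) gives
$$
\langle G\rangle=B(\alpha,\gamma):=(1+\tfrac N2)|\alpha+\gamma|^2-(1-N)\operatorname{Re}\big((\alpha+\gamma)\bar\gamma\big)+(1-N-\tfrac12\mathcal D)|\gamma|^2 .
$$
We show that $B$ is positive definite. Let $M_j=\langle(V-1)^j\rangle$. Then $1-N=M_2/2$ and $\mathcal D=M_2+M_3+M_4/4$. Averaging $((V-1)p)'$ and $((V-1)^2p)'$ gives
$$
4\sigma=12M_2+5M_3,\qquad-4\sigma M_2=18M_3+7M_4 .
$$
Since $V-1\ge-2$, the first identity implies $\sigma\ge M_2/2$. The second, together with $M_4\ge M_2^2$, yields
$$
1-N-\tfrac12\mathcal D=\tfrac19\sigma M_2+\tfrac5{72}M_4\ge\tfrac18M_2^2=\tfrac12(1-N)^2 .
$$
As $1+N/2>1/2$, the form $B$ is positive definite. Thus $\langle G\rangle=0$ only in case (E1).

On the homoclinic orbit, an $L^2$ solution has $w=\gamma(1+V)$, with $\gamma\ne0$. Since $p^2=(1+V)^2(2-V)/3<(1+V)^2$, we get $\langle G\rangle>0$.

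At an equilibrium, the plane waves are the constant solutions, for which $G^\flat=(1+V/2)|w|^2$, and the waves (E2). This proves part (b).

### A.3 Elementary solutions for $\omega\ne0$

For a solution $w$ of $w'''+Vw'+\lambda w=0$, with $z=(pw''-qw')/\lambda$, define
$$\Lambda w=\tfrac32w''+Vw+\tfrac12z.$$
Then
$$
2(\Lambda w)'=pw-Vw'-3\lambda w,\qquad 2(\Lambda w)''=qw-Vw''-3\lambda w'.
$$
One more differentiation shows that $\Lambda w$ is again a solution.

Suppose $\Lambda w=\zeta w$ with $w\ne0$, and put $g=V+2\zeta$. Then
$$
gw'=(p-3\lambda)w,\qquad gw''=qw-3\lambda w'.\tag{A.4}
$$
Eliminating $w'$ and $w''$ from $\Lambda w=\zeta w$ gives
$$
-27\omega^2=3p^2-6qg-g^2(3V-g)=2R(\zeta).\tag{A.5}
$$

*The homoclinic orbit.* The space of $L^2$ solutions is invariant under $\Lambda$. If it were nonzero, it would contain an eigenvector. Here $s=1$, so (A.5) gives $\zeta\ne\frac12$. By (A.4), $w'/w$ converges exponentially to the same limit at both ends. This is incompatible with $w\in L^2$. Hence there is no elementary solution on this orbit.

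*Periodic orbits.* By (A.5), $R(\zeta)<0$, so $g$ does not vanish. The eigenspace of $\Lambda$ is spanned by $g\exp(-3\lambda\int g^{-1})$. Its Floquet multiplier is $e^{-i\theta}$, where
$$\theta=3\omega\Xi\langle g^{-1}\rangle.$$
This multiplier has modulus one exactly when $\zeta$ is real.

**Lemma A.1.** On a periodic orbit, every elementary solution is an eigenvector of $\Lambda$ with a real eigenvalue.

*Proof.* We may assume $\omega>0$. The operator $\Lambda$ preserves each eigenspace of the period shift. We must exclude two possibilities: a Jordan block of $\Lambda$ in such a space, and two distinct real eigenvalues with the same multiplier.

If $\Lambda w_1=\zeta w_1+w$, then $(w_1/w)'=-2(p-3\lambda)/g^2$. Its mean is $6\lambda\langle g^{-2}\rangle\ne0$. Thus $w_1/w$ is not periodic, which excludes the first possibility.

For the second, (A.5) has three real roots $\zeta_1<\zeta_2\le\zeta_3$ precisely when $27\omega^2\le2(1-s)$. As $\omega\to0$, we have $\zeta_j\to r_j$, and the corresponding phases satisfy
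$$\theta_1\to-2\pi,\qquad\theta_2\to2\pi,\qquad\theta_3\to0.$$
The last limit is immediate. For $j=1,2$, the integral concentrates at an extremum of $V$. There
$$|g|\simeq\frac{27\omega^2}{|R'(r_j)|}+\frac{|R'(r_j)|}{12}x^2,$$
and the integral of the reciprocal of this expression is $2\pi/(3\omega)$.

While the roots are simple, (A.2) and (A.5) give
$$
\frac{d\theta_j}{d\omega}=\frac{3\Xi(N+2\zeta_j)}{R'(\zeta_j)}.
$$
Thus $\theta_1$ and $\theta_2$ decrease, and $\theta_3$ increases.

We have $\zeta_1+\zeta_2=-\zeta_3$ and $\zeta_1\zeta_2=\zeta_3^2-\frac34$. The derivative of $\theta_2-\theta_1$ therefore has the sign opposite to that of
$$
(N+2\zeta_2)(\zeta_3-\zeta_1)+(N+2\zeta_1)(\zeta_3-\zeta_2)=3\zeta_3\,(N-2\zeta_3+1/\zeta_3).
$$
This is positive by (A.3), since $\frac12\le\zeta_3<r_3$. Hence $\theta_2-\theta_1$ decreases.

Finally, $\theta_3\le\theta_2$ by definition, with equality only if $\zeta_2=\zeta_3$. Altogether,
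$$
0<\theta_3\le\theta_2<2\pi,\qquad2\pi<\theta_3-\theta_1\le\theta_2-\theta_1<4\pi .
$$
Distinct real roots thus have distinct multipliers. ∎

### A.4 Positivity for $\omega\ne0$

On a periodic orbit, normalize the elementary solution by $|w|=|g|$. Equations (A.4) and (A.5) give
$$
|v|^2=p^2+9\omega^2=2qg+g^2(V-\tfrac g3),\qquad \operatorname{Re}(\lambda w\bar v)=-3\omega^2g,
$$
$$
\operatorname{Re}(u\bar w)=qg-9\omega^2,\qquad\operatorname{Re}(z\bar w)=3qg-3p^2,\qquad\frac{\operatorname{Im}(u\bar v)}\omega=3\Big(q-\frac{|v|^2}g\Big).
$$
Substitution yields
$$
F=\tfrac32(2\zeta+1)^2(2\zeta-1),\qquad\langle G\rangle=B(2\zeta,1)+\tfrac23R(\zeta)\big(1+2\zeta+\tfrac32N\big).
$$
Using $7\mathcal D=2(1+sN)$, we find
$$
\langle G-VF\rangle=3\mathcal D+\tfrac23(2\zeta+1)\,\Pi(\zeta),\tag{A.6}
$$
where
$$\Pi(\zeta)=4\zeta^3-6N\zeta^2+s+3N=R(\zeta)+3\big(\zeta+N(1-2\zeta^2)\big).$$
Since $\mathcal D>0$ and $R(\zeta)<0$, it suffices to show that $\Pi\le0$ on $(-\infty,r_1]$ and $\Pi\ge0$ on $[r_2,r_3]$.

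For $\zeta\le-1$, the bounds $N\ge-1$ and $s\le1$ give $\Pi\le2(\zeta+1)^2(2\zeta-1)\le0$.

The expression $\zeta+N(1-2\zeta^2)$ is affine in $N$. At $N=1$ and $N=-1$ it equals $(1-\zeta)(1+2\zeta)$ and $(2\zeta-1)(\zeta+1)$, respectively. It is therefore nonpositive on $[-1,-\frac12]$ and nonnegative on $[\frac12,1]$. This proves $\Pi\le0$ on $[-1,r_1]$, and also $\Pi(r_3)\ge0$.

At $r_2$, put $\rho=r_2r_3$. The relation $r_2^2+r_2r_3+r_3^2=\frac34$ and the bounds on the roots give $-\frac12\le\rho\le\frac14$. By (A.3),
$$
\tfrac13r_3\Pi(r_2)\ge\rho-(1-2r_2^2)(1-2r_3^2)=(1-4\rho)(\rho+\tfrac12)\ge0 .
$$

The only possible interior minimum of $\Pi$ is at $\max(N,0)$. If $N\ge0$, then $\Pi(N)>2N(1-N^2)\ge0$, because $s>-N$. If $N<0$, then $R(0)=s>0$, so $0\notin[r_2,r_3]$. Thus $\Pi\ge0$ on $[r_2,r_3]$, and (A.6) is positive.

It remains to consider the equilibria. Take $w=e^{i\mathsf kx}$, so that $\omega=\mathsf k^3-V\mathsf k$ and $\mathsf k\ne0$. At the center, $F=\frac32(1-3\mathsf k^2)$ and
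$$
G-F=3\mathsf k^4>0,\qquad G-\tfrac12F=3\mathsf k^4-\tfrac94\mathsf k^2+\tfrac34>0 .
$$
At the saddle,
$$
F=-\frac{(1+3\mathsf k^2)^2}{2(1+\mathsf k^2)}<0,\qquad G+F=\frac{\mathsf k^4(1+3\mathsf k^2)}{1+\mathsf k^2}>0 .
$$
This completes the proof of Proposition 4.3. ∎

## References

[AKN] V. Avilov, I. Krichever, S. Novikov, Evolution of a Whitham zone in the Korteweg–de Vries theory, *Sov. Phys. Dokl.* 32 (1987).

[BBHY] B. Barker, J. Bronski, V. M. Hur, Z. Yang, Asymptotic stability of sharp fronts: analysis and rigorous computation, *J. Differential Equations* (2025).

[BD] N. Bottman, B. Deconinck, KdV cnoidal waves are spectrally stable, *Discrete Contin. Dyn. Syst.* 25 (2009).

[Bu] N. Burq, Semi-classical estimates for the resolvent in nontrapping geometries, *Int. Math. Res. Not.* (2002).

[CEKS] G. Chen, N. Eun, M.-J. Kang, Y. Shen, Uniform stability of oscillatory shocks for KdV–Burgers equation, arXiv:2602.22652.

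[CES] G. Chen, N. Eun, Y. Shen, $L^2$-asymptotic stability of oscillatory shocks for KdV–Burgers equation under large perturbations, arXiv:2612.26440.

[Co1] L. Coeuret, Linear stability of discrete shock profiles for systems of conservation laws, arXiv:2311.02507.

[Co2] L. Coeuret, Nonlinear orbital stability of stationary discrete shock profiles for scalar conservation laws, arXiv:2409.18930.

[CF] J.-F. Coulombel, G. Faye, Nonlinear orbital stability of stationary shock profiles for the Lax–Wendroff scheme, arXiv:2411.13094.

[DK] B. Deconinck, T. Kapitula, The orbital stability of the cnoidal waves of the Korteweg–de Vries equation, *Phys. Lett. A* 374 (2010).

[EY] B. Engquist, S.-H. Yu, Convergence of Lax–Wendroff scheme for piecewise smooth solutions with shocks, IMA preprint (1994).

[Go] J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, *Arch. Rational Mech. Anal.* 95 (1986).

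[GP] A. Gurevich, L. Pitaevskii, Averaged description of waves in the Korteweg–de Vries–Burgers equation, *Sov. Phys. JETP* 66 (1987).

[J] G. Jennings, Discrete shocks, *Comm. Pure Appl. Math.* 27 (1974).

[LX] J.-G. Liu, Z. Xin, Nonlinear stability of discrete shocks for systems of conservation laws, *Arch. Rational Mech. Anal.* 125 (1993).

[LY] T.-P. Liu, S.-H. Yu, Continuum shock profiles for discrete conservation laws I, II, *Comm. Pure Appl. Math.* 52 (1999).

[MR] A. Majda, J. Ralston, Discrete shock profiles for systems of conservation laws, *Comm. Pure Appl. Math.* 32 (1979).

[M1] D. Michelson, Discrete shocks for difference approximations to systems of conservation laws, *Adv. Appl. Math.* 5 (1984).

[M2] D. Michelson, Stability of discrete shocks for difference approximations to systems of conservation laws, *SIAM J. Numer. Anal.* 40 (2002).

[Sa] D. Sattinger, On the stability of waves of nonlinear parabolic systems, *Adv. Math.* 22 (1976).

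[Se] D. Serre, Discrete shock profiles: existence and stability, *Lecture Notes in Math.* 1911, Springer (2007).

[Sm] Y.-S. Smyrlis, Existence and stability of stationary profiles of the LW scheme, *Comm. Pure Appl. Math.* 43 (1990).

[SY] Y.-S. Smyrlis, S.-H. Yu, Existence and stability of traveling discrete shocks, *Lecture Notes in Comput. Sci.* 1196 (1997).

[SW] E. Stein, G. Weiss, Interpolation of operators with change of measures, *Trans. Amer. Math. Soc.* 87 (1958).

[Y] S.-H. Yu, *Existence of discrete shock profiles for the Lax–Wendroff scheme*, Ph.D. thesis, Stanford University (1994).
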